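\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Infl}{\mathcal{I}}
\newcommand{\PeqNP}{\mathrm{P}=\mathrm{NP}}

\title{Group Fairness and Multiobjective Submodular Maximization\\ with Linearly Many Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Group-fair influence maximization asks for $k$ seeds that serve each of $m$ groups. It is a special case of maximizing $m$ monotone submodular functions at once. The best known guarantee for that problem falls short of $1-1/e$ by a term of order $(m\log m/k)^{1/3}$, and so says nothing when $m$ is a constant fraction of $k$. We give a deterministic polynomial-time algorithm whose ratio, for all $m\le k$, is
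\[
1-e^{-(k-m)/(k+m)}\;\ge\;1-\frac1e-\frac{2m}{ek}.
\]
With $2m$ extra elements it attains $1-1/e$ itself. We also prove that, unless $\PeqNP$, a loss of order $m/k$ is unavoidable and no constant ratio is possible on all instances with $m\le k$. Thus the best ratio for $m\le\alpha k$ is $1-1/e-\Theta(\alpha)$ throughout $0<\alpha\le1$, and it is positive exactly when $\alpha<1$.
\end{abstract}

\section{Introduction}
A public health program that spreads information through a social network can train only a few peer leaders. Choosing $k$ of them so as to reach as many people as possible is the influence maximization problem \cite{kkt}, for which the greedy algorithm has the optimal ratio $1-1/e$. A program that counts only the total number reached may miss a small community entirely. Tsang, Wilder, Rice, Tambe and Zick \cite{tsang} therefore proposed fairness criteria that give each of $m$ groups its own target. They reduced these criteria to \emph{multiobjective submodular maximization}: find one set of size $k$ that is good for $m$ submodular functions.

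The number of groups grows quickly when attributes such as race, gender and region are combined, while the budget stays small. It is thus natural to ask how many groups a given budget can serve. The main theorem of \cite{tsang} gives a ratio tending to $1-1/e$ when $m=o(k/\log^3k)$.\footnote{The condition is printed there as $m=o(k\log^3k)$. It is inherited from \cite{udwani}, where it reads $m=o(k/\log^3k)$.} Spaeh and Miyauchi \cite{sm} later relaxed this to $m\log m=o(k)$. At the other end, a reduction from hitting set rules out any approximation when $m$ may exceed $k$ \cite{krause}. This paper settles the range in between.

\paragraph{Our Contributions:}
Our \emph{first contribution} is an algorithm that loses only $O(m/k)$ against the single-objective ratio (Theorem~\ref{thm:main} and Corollary~\ref{cor:ratio}). Its ratio tends to $1-1/e$ for every $m=o(k)$, and is a positive constant whenever $m/k$ is bounded away from $1$. To our knowledge, no constant ratio was known for $m=\Theta(k)$. The algorithm is deterministic. A randomized variant makes a number of queries that is linear in the size of the ground set. For constant $m$, adding an enumeration step gives the ratio $1-1/e$ with no error term (Corollary~\ref{cor:fixed}).

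Our \emph{second contribution} is a matching lower bound: a loss of $\Omega(m/k)$ is necessary unless $\PeqNP$ (Theorem~\ref{thm:linear}). Table~\ref{tab} shows the resulting budget requirement next to earlier ones.

Our \emph{third contribution} locates the threshold of approximability. The problem is often described as inapproximable for $m=\Omega(k)$. We show that the threshold is exactly $m/k=1$, and that the best ratio decays polynomially in $1-m/k$ as the threshold is approached (Theorem~\ref{thm:threshold}). For fixed $m/k$, both lower bounds hold already for maximin-fair influence maximization.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
 & Budget for ratio $1-1/e-\epsilon$ & Type\\
\midrule
Udwani \cite{udwani}, Tsang et al.\ \cite{tsang} & $k=\Omega(m/\epsilon^4+m\log^3m)$ & randomized\\
Spaeh and Miyauchi \cite{sm} & $k\ge108\,m\log m/\epsilon^3$ & randomized\\
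Corollary~\ref{cor:ratio} & $k\ge m/\epsilon$ & deterministic\\
Theorem~\ref{thm:linear} & $k=\Omega(m/\epsilon)$ is necessary & unless $\PeqNP$\\
\bottomrule
\end{tabular}
\caption{Polynomial-time guarantees when $m$ is part of the input.}\label{tab}
\end{table}

\paragraph{Related Work:}
For one objective, the ratio $1-1/e$ is achieved by the greedy algorithm \cite{nwf} and cannot be improved \cite{nw,feige}. Krause et al.\ \cite{krause} introduced the max-min problem and gave an algorithm that exceeds the budget by a logarithmic factor. For constant $m$, Chekuri, Vondr\'ak and Zenklusen \cite{cvz} obtained $1-1/e-\epsilon$ in time $n^{O(m/\epsilon^3)}$, even under a matroid constraint. Deterministic algorithms with this ratio are known for $m=2$ \cite{osu} and for constant $m$ \cite{udwani}. Bajpai, Chekuri and Kulkarni \cite{bck} treat a covering version with constant $m$. The closest work to ours is \cite{udwani,tsang,sm}, where $m$ may grow. In fair influence maximization, other guarantees are known if fairness is only required in expectation over a random seed set \cite{becker}, or if the groups are disconnected from each other \cite{rui}.

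Our algorithm is assembled from familiar parts. It uses the Lov\'asz extension \cite{edmonds,lovasz}, and values an element by its marginal gain over its predecessors in a list, as streaming algorithms do \cite{cgq}. It balances objectives by multiplicative weights \cite{ahk}, which were used for submodular problems in \cite{cjv,udwani,sm}. Keeping few fractional variables by linear algebra is standard for linear objectives \cite{bf81,grsz}, and Buchbinder and Feldman \cite{bf18} used extreme points to derandomize submodular maximization. The subsampling in the randomized variant is from \cite{lazier}. The new point is that the linear-algebraic step can be carried out \emph{during} a continuous greedy process on the Lov\'asz extension, at a total cost of only $O(m)$ elements.

\section{Model}

\paragraph{Multiobjective maximization:}
Let $V$ be a ground set of size $n\ge k$. Let $f_1,\dots,f_m$ be monotone submodular functions on $V$ with $f_i(\emptyset)=0$, and write $f(v\mid A)=f(A\cup\{v\})-f(A)$. A \emph{query} evaluates one function on one set. Targets $W_1,\dots,W_m>0$ are \textbf{feasible} if some set $O$ with $|O|\le k$ has $f_i(O)\ge W_i$ for all $i$. An algorithm has \textbf{ratio} $\rho$ if, given feasible targets, it returns a set $S$ with $|S|\le k$ and $f_i(S)\ge\rho W_i$ for all $i$.

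Such an algorithm also approximates $\max_{|S|\le k}\min_if_i(S)$ within $(1-\epsilon)\rho$ when $m\le k$. Indeed, the optimum lies between $u=\min_i\max_vf_i(\{v\})$ and $ku$, so it suffices to try the common targets $u(1+\epsilon)^j$ in this range.

\paragraph{Group fairness:}
In the independent cascade model \cite{kkt}, $V$ is the node set of a graph $G$, and each edge transmits influence independently with probability $p$. For groups $C_1,\dots,C_m$ covering $V$, let $\Infl_{G,C_i}(S)$ be the expected number of members of $C_i$ reached from the seeds $S$. These functions are monotone and submodular. We consider the two criteria of \cite{tsang}. \textbf{Maximin fairness} maximizes $\min_i\Infl_{G,C_i}(S)/|C_i|$. \textbf{Diversity constraints} require $\Infl_{G,C_i}(S)\ge W_i$, where $W_i\ge1$ measures what group $i$ could achieve alone, and maximize total influence subject to this. We take these $W_i$ as given.

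\paragraph{The Lov\'asz extension:}
For $z\in[0,1]^V$, let
\[
\hat f(z)=\int_0^1f(\{v:z_v>\theta\})\,d\theta .
\]
We call $P=\{v:z_v=1\}$ the \textbf{permanent} elements of $z$ and $L=\{v:0<z_v<1\}$ its \textbf{waiting list}. The support of $z$ is $S=P\cup L$. Order $L$ by decreasing $z_v$, breaking ties by a fixed rule, and let $L_{<v}$ be the part of $L$ before $v$. The \textbf{gain} of $v\notin P$ for objective $i$ is
\[
g_i(v)=\begin{cases}f_i(v\mid P\cup L_{<v})&\text{if }v\in L,\\ f_i(v\mid S)&\text{if }v\notin S.\end{cases}
\]
In the algorithms, $P$, $L$, $S$ and $g_i$ always refer to the current $z$.

\section{Optimization}\label{sec:opt}
Replacing $f_i$ by $\min\{f_i/W_i,1\}$ preserves monotonicity and submodularity. We may therefore assume that $0\le f_i\le1$, and that $f_i(O)=1$ for all $i$, where $|O|=k$.

The algorithms of \cite{udwani,tsang,sm} make random choices that are good for each objective in expectation, and then apply a concentration bound. For this they must first spend part of the budget on all elements of large marginal value. That step, with the union bound over objectives, is the source of the factors $\epsilon^{-3}$ and $\log m$ in Table~\ref{tab}.

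Algorithm~\ref{alg:main} needs no random rounding. It grows a fractional vector $z$ in small steps, keeps at most $m$ coordinates fractional, and returns the whole support. Since $f_i(S)\ge\hat f_i(z)$, the last step loses no value and costs at most $m$ elements.

\begin{algorithm}[t]
\caption{\textsc{WaitlistGreedy}$(\ell,\epsilon,\delta)$. The deterministic version uses $\delta=1$.}\label{alg:main}
\begin{algorithmic}[1]
\State $\eta=\frac4\epsilon\ln\frac{em}{\delta}$;\quad $q=\lceil4\eta/\epsilon\rceil$;\quad $T=(q-1)(\ell-m+1)$;\quad $z=0$
\For{$t=1,\dots,T$}
\State $y_i=e^{-\eta\hat f_i(z)}\big/\sum_je^{-\eta\hat f_j(z)}$ for each $i$
\State $R=V$ (deterministic), or $R=\lceil\frac nk\ln\frac4\epsilon\rceil$ independent uniform samples from $V$ (randomized)
\State Choose $v^*\in L\cup(R\setminus S)$ maximizing $\sum_iy_ig_i(v^*)$; if this set is empty, skip the iteration
\State $z_{v^*}=z_{v^*}+1/q$\label{line:raise}
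\If{$|L|>m$} $z=\textsc{Pivot}(z)$\label{line:pivot}\EndIf
\State Raise to $1$ every coordinate of $z$ that exceeds $1-1/q$\label{line:snap}
\EndFor
\State\Return $S$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{\textsc{Pivot}$(z)$, for $|L|>m$}\label{alg:pivot}
\begin{algorithmic}[1]
\State Find $d\ne0$ supported on $L$ with $\sum_{v\in L}d_vg_i(v)=0$ for all $i$, and $\sum_{v\in L}d_v\le0$
\State\Return $z+\lambda d$ for the largest $\lambda$ such that $z+\lambda d\in[0,1]^V$
\end{algorithmic}
\end{algorithm}

Two facts make this possible. First, the Lov\'asz extension is convex. A move that preserves the linearization of each $\hat f_i$ therefore cannot decrease any of them, and Algorithm~\ref{alg:pivot} uses such a move to shorten the waiting list. Second, a short waiting list leaves room for progress. The Lov\'asz extension is usually a poor guide for maximization, because an element of tiny weight can cancel the gain of many others. But the cancelled gain then belongs to that element, whose weight we may also raise. Together, the at most $k+m$ elements of $L\cup(O\setminus S)$ have enough gain to close the gap of every objective. The process thus behaves like the single-objective greedy algorithm against an optimum of size $k+m$.

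Our main result allows an output size $\ell$ different from $k$. Its proof, and those of the next two corollaries, are in Appendix~\ref{app:analysis}.

\begin{theorem}\label{thm:main}
Let $W_1,\dots,W_m$ be feasible for budget $k$, let $\ell\ge m$ be an integer, and let $\epsilon\in(0,1)$. The deterministic version of Algorithm~\ref{alg:main} returns a set $S$ with $|S|\le\ell$ and
\[
f_i(S)\ge\left(1-\exp\left(-\frac{\ell-m+1}{k+m}\right)-\epsilon\right)W_i\qquad\text{for all }i.
\]
The randomized version does so with probability at least $1-\delta$. There are $O(\ell\epsilon^{-2}\log\frac{2m}\delta)$ iterations. Each makes $O(mn)$ queries in the deterministic version and $O(m^2+\frac{mn}k\log\frac2\epsilon)$ in the randomized version. It also performs $O(m^3)$ arithmetic operations, plus $O(1)$ per query.
\end{theorem}

\begin{corollary}\label{cor:ratio}
There are deterministic polynomial-time algorithms that, given feasible targets,
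\begin{enumerate}
\item[(a)] achieve the ratio $1-e^{-(k-m)/(k+m)}\ge1-\frac1e-\frac{2m}{ek}$ for all $m\le k$;
\item[(b)] return $S$ with $|S|\le k+2m$ and $f_i(S)\ge(1-\frac1e)W_i$ for all $i$, for any $m$ and $k$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:fixed}
For all $m$ and $k$, the ratio $1-1/e$ can be achieved deterministically in time $n^{O(m)}$.
\end{corollary}

For example, with $m=k/10$ the ratio is above $0.55$, and with $m=k/2$ it is above $0.28$. For $\ell=k$ and constant $\epsilon$, the randomized version makes $O(m(n+km)\log\frac{2m}\delta)$ queries, against $O(mnk\log\frac1\delta)$ in \cite{sm}. The algorithm of \cite{tsang} uses gradient oracles, so its cost is not directly comparable.

Influence functions cannot be evaluated exactly in polynomial time, but it is enough to sample cascades once, before the algorithm starts. Appendix~\ref{app:sampling} proves the following.

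\begin{corollary}\label{cor:influence}
Let $\rho_m=1-e^{-(k-m)/(k+m)}$. In time polynomial in the input size, $1/\epsilon$ and $\log(1/\delta)$, and with probability at least $1-\delta$, one can find $k$ seeds with either of the following guarantees.
\begin{enumerate}
\item[(a)] If $m\le k$, their maximin value is at least $\rho_m-\epsilon$ times the optimum.
\item[(b)] If $m<k$ and the diversity constraints are satisfiable, each group receives at least $(\rho_{m+1}-\epsilon)W_i$, and the total influence is at least $\rho_{m+1}-\epsilon$ times the constrained optimum.
\end{enumerate}
\end{corollary}

\section{Limits of Approximation}\label{sec:hard}
We now show that Corollary~\ref{cor:ratio}(a) has the right dependence on $m/k$ and the right threshold. In a \emph{coverage instance}, each $f_i(S)$ is the fraction of an explicitly given universe covered by the sets named in $S$, and all targets are $1$. We state the results for deterministic algorithms. The same proofs exclude randomized ones unless $\mathrm{NP}\subseteq\mathrm{BPP}$. We use three known gap problems.

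\begin{enumerate}
\item \emph{Vertex cover} \cite{cc}. There is a constant $\gamma\in(0,1)$ such that, given a cubic graph $H$ with $M$ edges and an integer $h$, it is NP-hard to distinguish whether $H$ has a vertex cover of size at most $h$ or all its vertex covers have size at least $(1+\gamma)h$. We may assume $M/3\le h\le2M/3$, as the question is otherwise trivial.
\item \emph{Maximum coverage} \cite{feige}. For every $\epsilon>0$, given a set system and an integer $k_0$, it is NP-hard to distinguish whether some $k_0$ sets cover the universe or every $k_0$ sets cover at most a $1-1/e+\epsilon$ fraction of it.
\item \emph{Label cover}. An instance is a biregular bipartite graph with sides $A$ and $B$, alphabets $\Sigma_A$ and $\Sigma_B$, and a map $\pi_{ab}:\Sigma_B\to\Sigma_A$ for each edge. A labeling satisfies $ab$ if $\pi_{ab}$ sends the label of $b$ to that of $a$. There is a constant $C_0$ such that, for every $\zeta\in(0,\frac12)$, it is NP-hard to distinguish whether all edges or at most a $\zeta$ fraction can be satisfied, even if $|\Sigma_A|\le\zeta^{-C_0}$ and $|B|\le\zeta^{-C_0}|A|$. This is Raz's theorem \cite{raz} applied to the 3SAT-5 game of \cite{feige}.
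\end{enumerate}

\begin{theorem}\label{thm:linear}
There is a constant $c>0$ such that the following hold unless $\PeqNP$.
\begin{enumerate}
\item[(a)] For each fixed $\alpha\in(0,1]$, no polynomial-time algorithm has ratio $1-1/e-c\alpha$ on coverage instances with $m\le\alpha k$.
\item[(b)] Let $k(m)$ be computable in polynomial time, with $m\le k(m)\le m^{O(1)}$. No polynomial-time algorithm with query access to the objectives has ratio $1-1/e-cm/k$ on instances with $m$ objectives and budget $k=k(m)$.
\end{enumerate}
\end{theorem}

The idea is to let most objectives encode vertex cover. An efficient algorithm must overspend on them by $\Omega(m)$ elements, which are then missing for the remaining objectives. We prove (a) here and (b) in Appendix~\ref{app:oracle}.

\begin{proof}[Proof of (a)]
Let $c=\gamma/40$, and suppose such an algorithm exists. Since $ec<\gamma/12$, we can fix $\epsilon>0$ with
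\begin{equation}\label{eq:gap}
(1/e+c\alpha)\,e^{-\gamma\alpha/12}<1/e-\epsilon .
\end{equation}
Reduce a given formula both to a vertex cover instance $(H,h)$ and to a maximum coverage instance with this $\epsilon$. Let $b=\lceil3/\alpha\rceil\le4/\alpha$. We may assume $k_0\ge b$, since otherwise enumeration decides the formula.

Take $k_0$ disjoint copies of $H$. Each edge gives an objective, equal to $1$ if one of its endpoints is chosen and $0$ otherwise. Take also $bM$ disjoint copies of the set system, with one objective per copy. Then $m=(k_0+b)M\le2k_0M$. With the budget $k=k_0h+bMk_0$ we have $m+1\le3k/b\le\alpha k$.

If the formula is satisfiable, the targets are feasible, so the output contains a vertex cover of every copy of $H$. Either one of these covers has size less than $(1+\gamma)h$, or the set systems receive at most $bMk_0-\gamma hk_0$ sets in all. In the second case some copy receives at most
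\[
k_0\left(1-\frac{\gamma h}{bM}\right)\le k_0\left(1-\frac{\gamma\alpha}{12}\right)
\]
sets, and these leave at most a $1/e+c\alpha$ fraction uncovered. As in \cite{gk}, complete them greedily to $k_0$ sets. A perfect cover exists, so each added set multiplies the uncovered fraction by at most $1-1/k_0$. By \eqref{eq:gap}, the result covers more than a $1-1/e+\epsilon$ fraction. Neither outcome is possible for an unsatisfiable formula, so we have decided satisfiability.
\end{proof}

When $m\le k$ we can afford one element per objective, so the hitting set reduction of \cite{krause} no longer applies. One might hope for a constant ratio in this whole range. The next theorem shows that there is none.

\begin{theorem}\label{thm:threshold}
There is a constant $C$ such that, for each fixed $\rho\in(0,\frac12)$, no polynomial-time algorithm has ratio $\rho$ on coverage instances with $m\le(1-\rho^C)k$, unless $\PeqNP$.
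\end{theorem}

\begin{proof}
Take a label cover instance with $\zeta=\rho^3/16$, and let $s=|A|$. By taking disjoint copies, assume $s\ge8/\rho$. Replacing every vertex of $B$ by the same number of twins changes neither the optimum nor biregularity. We may thus assume $2s/\rho\le|B|\le(2/\rho+\zeta^{-C_0})s$. Let $u=\lceil\rho s/4\rceil$.

The ground set consists of the \emph{pairs} $(b,\sigma)\in B\times\Sigma_B$, one \emph{private element} for each $(a,\tau)\in A\times\Sigma_A$, and a set $Z$ of $s+1+u$ further elements. There are three kinds of objectives, all of them coverage functions.
\begin{itemize}
\item The objective of $b\in B$ is $1$ if $S$ contains some pair $(b,\sigma)$, and $0$ otherwise.
\item The objective of $(a,\tau)$ is $1$ if $S$ contains its private element. Otherwise it is the fraction of edges $ab$ at $a$ for which $S$ contains a pair $(b,\sigma)$ with $\pi_{ab}(\sigma)=\tau$.
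\item The last objective is $|S\cap Z|/|Z|$.
\end{itemize}
Thus $m=|B|+|\Sigma_A|s+1$. Set $k=m+u$. Since $k\le\rho^{-O(1)}s$ and $u-1\ge\rho s/8$, we have $m+1\le(1-\rho^C)k$ for an absolute constant $C$.

Suppose a labeling satisfies all edges. Take its $|B|$ pairs, the $(|\Sigma_A|-1)s$ private elements of the labels it does not use, and all of $Z$. These $k$ elements give every objective the value $1$.

Now suppose that no labeling satisfies more than a $\zeta$ fraction of the edges, and that some $S$ with $|S|\le k$ gives every objective at least $\rho$. Designate one pair of $S$ for each $b\in B$, and let $x$ be the number of other pairs in $S$. Let $Q$ be the set of $(a,\tau)$ whose private element is not in $S$. Counting the elements of $S$ gives
\begin{equation}\label{eq:count}
|S\cap Z|\le u+1+|Q|-x .
\end{equation}
Let $w_{a\tau}$ be the fraction of edges at $a$ along which the designated label is sent to $\tau$. Labeling each $a$ by $\tau$ with probability $w_{a\tau}$ satisfies an expected fraction $\frac1s\sum_{a,\tau}w_{a\tau}^2$ of the edges, which must be at most $\zeta$. Hence at most $4\zeta s/\rho^2=\rho s/4$ members of $Q$ have $w_{a\tau}\ge\rho/2$.

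Every other member of $Q$ receives at least $\rho/2$ from the $x$ undesignated pairs. By biregularity, one pair adds at most $s/|B|\le\rho/2$ to the sum of the objectives of the second kind. So there are at most $x$ such members, and $|Q|\le x+\rho s/4$. Now \eqref{eq:count} gives $|S\cap Z|\le\rho s/2+2<\rho|Z|$, a contradiction. An algorithm with ratio $\rho$ therefore distinguishes the two cases.
\end{proof}

For $m\le(1-\lambda)k$, Corollary~\ref{cor:ratio}(a) gives a ratio of at least $1-e^{-\lambda/2}\ge\lambda/3$. Together with the theorem, this shows that the best ratio is $\lambda^{\Theta(1)}$ as $\lambda\to0$.

Theorems~\ref{thm:linear}(a) and~\ref{thm:threshold} carry over to maximin fairness, with slightly different constants. Represent a coverage instance as a bipartite graph with $p=1$ and edges directed from sets to points, and make each universe a group. Moving a seed from a point to a set containing it never hurts. The set nodes must also belong to a group, and both constructions leave room for one more. Put them in a group together with many dummy nodes, each with an edge from every set node. Any set node then reaches an arbitrarily large fraction of that group.

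\section{Conclusions}
Unless $\PeqNP$, the best ratio for $m\le\alpha k$ objectives is $1-1/e-\Theta(\alpha)$ for $0<\alpha\le1$, and it is positive exactly when $\alpha<1$. For fair influence maximization, this means that two extra seeds per group recover the guarantee available for a single group. We have not determined the constant in $\Theta(\alpha)$, or the exponent with which the ratio vanishes as $\alpha\to1$. Our results are worst-case guarantees, and we have not tested the algorithm on real networks.

\appendix

\section{Lower bound for vanishing $m/k$}\label{app:oracle}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(b)]
Again let $c=\gamma/40$. Given a large vertex cover instance $(H,h)$, put $m=M+1$, $k=k(m)$ and $k_0=k-h\ge k/3$. The ground set consists of the vertices of $H$ and a set $U$ of $2k_0^3$ further elements. The first $M$ objectives are the edge objectives from part (a), with target $1$. The last is a function with a hidden optimum, in the manner of Nemhauser and Wolsey \cite{nw}.

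Let $\omega=1-1/k_0$ and $r=\lceil\sqrt m\rceil$, and define
\[
\phi(j)=\omega^j\quad(0\le j\le r),\qquad \phi(j)=\omega^r\Big(1-\frac{j-r}{k_0}\Big)\quad(r\le j\le k_0).
\]
Then $\phi$ is positive, decreasing and convex, and $\phi(j)\le\omega^j$. Let $\theta=\phi(k_0)=\omega^rr/k_0\le3r/k$. For $O'\subseteq U$ with $|O'|=k_0$, set
\[
f_{O'}(S)=1-\max\big\{\theta,\ \omega^{|S\cap(U\setminus O')|}\phi(|S\cap O'|)\big\},\qquad f^*(S)=1-\max\big\{\theta,\ \omega^{|S\cap U|}\big\}.
\]
The product $\omega^a\phi(j)$ decreases in $a$ and $j$, and both of its decrements are nonincreasing in $a$ and $j$. Hence $f_{O'}$ is a truncation of a monotone submodular function, and is itself monotone submodular. Its target is $f_{O'}(O')=1-\theta$.

The two functions agree on $S$ if $|S\cap O'|\le r$. They also agree if $|S\cap U|\ge k_0^2$, since then $\omega^{|S\cap U|}\le\theta$ for large $k_0$. If $|S\cap U|<k_0^2$ and $O'$ is uniformly random, then
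\[
\Pr[\,|S\cap O'|>r\,]\le(k_0^2\cdot k_0/|U|)^r=2^{-r}.
\]
Run the supposed algorithm, answering queries to the last objective by $f^*$. This takes time polynomial in $m$. By a union bound, for all but an $o(1)$ fraction of the sets $O'$, the function $f_{O'}$ agrees with $f^*$ on every query and on the output $S$.

Suppose $H$ has a vertex cover of size at most $h$. Then the instance with $f_{O'}$ is feasible. So $S$ contains a vertex cover, and
\[
\omega^{|S\cap U|}\le1-f^*(S)\le\frac1e+\frac{cm}k+\theta\le\frac1e+\frac{cm+3r}{k}.
\]
If $S$ contained at least $(1+\gamma)h$ vertices, we would have $|S\cap U|\le k_0-\gamma h$. Using $\omega^{k_0-1}\ge1/e$ and $\omega^{-1}\ge e^{1/k}$, this would give
\[
\omega^{|S\cap U|}\ge\frac1e\,e^{(\gamma h-1)/k}\ge\frac1e+\frac{\gamma h-1}{ek}.
\]
The two bounds are incompatible for large $m$, because $h\ge(m-1)/3$ and $c<\gamma/(3e)$. Thus $S$ contains a vertex cover of size less than $(1+\gamma)h$, which decides the gap problem.
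\end{proof}

\section{Analysis of the algorithm}\label{app:analysis}
We keep the normalization of Section~\ref{sec:opt}, so all gains lie in $[0,1]$. Parts (i) and (ii) of the first lemma are standard properties of the Lov\'asz extension.

\begin{lemma}\label{lem:basic}
For every $z\in[0,1]^V$ and every $i$, the following hold.
\begin{enumerate}
\item[(i)] $\hat f_i(z)=f_i(P)+\sum_{v\in L}z_vg_i(v)$, and $f_i(P)\le\hat f_i(z)\le f_i(S)$.
\item[(ii)] If $z'\in[0,1]^V$ equals $1$ on $P$ and has at most one nonzero coordinate outside $S$, then
\[
\hat f_i(z')\ge\hat f_i(z)+\sum_{v\notin P}(z'_v-z_v)g_i(v).
\]
\item[(iii)] $\sum_{v\in L\cup(O\setminus S)}g_i(v)\ge1-\hat f_i(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta\in[0,1)$, the level set $\{v:z_v>\theta\}$ is $P$ together with a prefix of $L$. Its value is $f_i(P)$ plus the gains in that prefix. Integrating over $\theta$ gives the identity in (i), and monotonicity gives the inequalities.

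For (ii), each level set of $z'$ has the form $P\cup J$, where $J$ consists of elements of $L$ and at most one element outside $S$. Add the elements of $J$ to $P$ in the order of $L$, with the outside element last. By submodularity each $v$ adds at least $g_i(v)$. Integrating gives $\hat f_i(z')\ge f_i(P)+\sum_{v\notin P}z'_vg_i(v)$, and (ii) follows from (i).

For (iii), the gains over $L$ telescope to $f_i(S)-f_i(P)$. By submodularity, the gains over $O\setminus S$ sum to at least $f_i(S\cup O)-f_i(S)=1-f_i(S)$. The total is at least $1-f_i(P)\ge1-\hat f_i(z)$.
\end{proof}

\begin{lemma}\label{lem:pivot}
If $|L|>m$, then $z'=\textsc{Pivot}(z)$ agrees with $z$ outside $L$ and has fewer fractional coordinates than $z$. Moreover, $\|z'\|_1\le\|z\|_1$ and $\hat f_i(z')\ge\hat f_i(z)$ for all $i$.
\end{lemma}

\begin{proof}
The $m$ homogeneous equations have more than $m$ unknowns, so they have a nonzero solution $d$. Negating $d$ if necessary gives $\sum_vd_v\le0$, and hence the bound on the norm. At the largest feasible $\lambda$, some coordinate in $L$ reaches $0$ or $1$. The last claim follows from Lemma~\ref{lem:basic}(ii).
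\end{proof}

\begin{lemma}\label{lem:size}
At the start of every iteration, $|L|\le m$ and $z_v\le1-1/q$ for all $v\in L$. The output has at most $\ell$ elements.
\end{lemma}

\begin{proof}
By induction, line~\ref{line:raise} keeps $z$ in $[0,1]^V$ and creates at most one new fractional coordinate. Lines~\ref{line:pivot} and~\ref{line:snap} then restore the two properties.

For the size, consider
\[
\mu=\|z\|_1-\frac{|P|}q=\Big(1-\frac1q\Big)|P|+\sum_{v\in L}z_v .
\]
The set $P$ never loses an element. So line~\ref{line:raise} increases $\mu$ by at most $1/q$, and line~\ref{line:pivot} does not increase it. Nor does line~\ref{line:snap}, since each coordinate it changes rises by less than $1/q$ and joins $P$. At the end, therefore, $\mu\le T/q=(1-1/q)(\ell-m+1)$. If $L$ is empty, then $|S|=|P|\le\ell-m+1\le\ell$. Otherwise $|P|\le\ell-m$, and again $|S|\le\ell$.
\end{proof}

We measure progress by a soft maximum of the deficits $D_i=1-\hat f_i(z)\ge0$. Let
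\[
X=\frac1m\sum_{i=1}^me^{\eta D_i}\ge1,\qquad\epsilon_1=\frac\epsilon4,\qquad\beta=\frac{(1-\epsilon_1)^2}{q(k+m)} .
\]

\begin{lemma}\label{lem:progress}
If an iteration starts from $z$ and changes $X$ to $X'$, then $\E[X'\mid z]\le X^{1-\beta}$.
\end{lemma}

\begin{proof}
Write $\bar g(v)=\sum_iy_ig_i(v)$, and regard all gains of $v^*$ as $0$ if the iteration is skipped. Since $y_i=e^{\eta D_i}/(mX)$,
\[
\eta\sum_iy_iD_i=\ln X+\sum_iy_i\ln(my_i)\ge\ln X .
\]
Lemma~\ref{lem:basic}(iii) therefore gives
\begin{equation}\label{eq:total}
\sum_{v\in L}\bar g(v)+\sum_{v\in O\setminus S}\bar g(v)\ge\frac{\ln X}\eta .
\end{equation}
As $|L|\le m$, the first sum is at most $m\,\bar g(v^*)$. In the deterministic version, the second is at most $k\,\bar g(v^*)$. In the randomized version, $R$ meets $O$ with probability at least $1-\epsilon_1$, and given this, the first sample that falls in $O$ is uniform on $O$. So in both versions the second sum is at most $k\E[\bar g(v^*)\mid z]/(1-\epsilon_1)$. By \eqref{eq:total},
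\begin{equation}\label{eq:choice}
\E[\bar g(v^*)\mid z]\ge\frac{(1-\epsilon_1)\ln X}{\eta(k+m)} .
\end{equation}

By Lemma~\ref{lem:basic}(ii), line~\ref{line:raise} lowers $D_i$ by at least $g_i(v^*)/q$. Line~\ref{line:pivot} does not raise $D_i$, by Lemma~\ref{lem:pivot}, and neither does line~\ref{line:snap}, by monotonicity. We have $\eta g_i(v^*)/q\le\epsilon_1$, and $e^{-a}\le1-(1-\epsilon_1)a$ for $0\le a\le\epsilon_1$. Hence
\[
X'\le X\sum_iy_ie^{-\eta g_i(v^*)/q}\le X\Big(1-(1-\epsilon_1)\frac\eta q\,\bar g(v^*)\Big).
\]
Taking expectations and using \eqref{eq:choice} gives $\E[X'\mid z]\le X(1-\beta\ln X)\le X^{1-\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The size bound is Lemma~\ref{lem:size}. Let $X_t$ be the potential after $t$ iterations, so that $X_0=e^\eta$. By Lemma~\ref{lem:progress} and Jensen's inequality, $\E X_{t+1}\le(\E X_t)^{1-\beta}$. Thus $\ln\E X_T\le\eta(1-\beta)^T$.

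Put $x=(\ell-m+1)/(k+m)$. Since $1/q\le\epsilon_1$, we have $\beta T\ge(1-\epsilon_1)^3x\ge(1-3\epsilon_1)x$. The weighted AM--GM inequality then gives
\[
(1-\beta)^T\le(e^{-x})^{1-3\epsilon_1}\le e^{-x}+3\epsilon_1 .
\]
In the randomized version, Markov's inequality gives $X_T\le\E X_T/\delta$ with probability at least $1-\delta$. In the deterministic version this always holds, with $\delta=1$. When it holds, every $i$ satisfies
\[
1-f_i(S)\le D_i\le\frac{\ln(mX_T)}\eta\le e^{-x}+3\epsilon_1+\frac{\ln(m/\delta)}\eta\le e^{-x}+\epsilon .
\]

For the cost, note that $T\le q\ell=O(\ell\epsilon^{-2}\log\frac{2m}\delta)$. An iteration computes the gains on $L\cup R$, and possibly recomputes them on $L$ for one pivot. This takes $O(m(1+|L|+|R|))$ queries, where $|L|\le\min\{m+1,n\}$. The pivot solves an $m\times(m+1)$ linear system.
\end{proof}

The algorithm is also polynomial in the bit model. At the end of each iteration, round the fractional coordinates down to multiples of $\xi=\epsilon/(mT)$, and compute $y$ only accurately enough to maximize $\bar g$ within an additive $\xi$. Lemma~\ref{lem:size} is unaffected. The bound of Lemma~\ref{lem:progress} acquires a factor $e^{O(\eta m\xi)}$, so the final deficits grow by $O(Tm\xi)=O(\epsilon)$. Rescaling $\epsilon$ restores the theorem.

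\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
Let $\kappa=k+m$ and $\epsilon=1/(3(\kappa+1))$. For $0\le x\le1$,
\[
e^{-x}-e^{-x-1/\kappa}\ge\frac{1-e^{-1/\kappa}}e\ge\frac1{e(\kappa+1)}>\epsilon .
\]
Apply Theorem~\ref{thm:main} with $\ell=k$ and $x=(k-m)/\kappa$ for (a), and with $\ell=k+2m$ and $x=1$ for (b). For the inequality in (a), the function $\alpha\mapsto e^{-(1-\alpha)/(1+\alpha)}$ equals $1/e$ at $0$. Its derivative is $\frac12w^2e^{1-w}\le2/e$, where $w=2/(1+\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
We use partial enumeration, as in \cite{svir,cvz}. If $k<7m$, try all sets of size $k$. Otherwise consider the vector equal to $4m/k$ on $O$ and $0$ elsewhere. It has norm $4m$, and every $\hat f_i$ equals $4m/k$ on it. Apply Lemma~\ref{lem:pivot} until at most $m$ coordinates are fractional. The support then lies in $O$ and has at most $5m$ elements. Hence some $Y\subseteq O$ with $|Y|=5m$ has $f_i(Y)\ge4m/k$ for all $i$.

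Try every set $Y$ of size $5m$, and keep the best result. For each, apply Corollary~\ref{cor:ratio}(a) with budget $k'=k-5m\ge2m$ to the functions $A\mapsto f_i(Y\cup A)-f_i(Y)$ with targets $1-f_i(Y)$, omitting targets equal to $0$. For the correct $Y$ these targets are feasible, as $O\setminus Y$ shows. After adding $Y$ to the output, every deficit is at most
\[
\frac1e\Big(1-\frac{4m}k\Big)\Big(1+\frac{2m}{k'}\Big)=\frac{k'+3m+2m^2/k'}{ek}\le\frac{k-m}{ek}<\frac1e .\qedhere
\]
\end{proof}

\section{Sampling the influence functions}\label{app:sampling}

\begin{proof}[Proof of Corollary~\ref{cor:influence}]
Draw $N$ independent subgraphs of $G$, each keeping every edge with probability $p$. Let $\tilde f_i(S)$ be the average number of members of $C_i$ reachable from $S$ in these subgraphs. This function is monotone and submodular, can be evaluated exactly, and has expectation $\Infl_{G,C_i}(S)$ \cite{kkt}. Treat total influence as one more group, equal to $V$. Take $N=O(n^2\epsilon^{-2}(k\log n+\log\frac{2m}\delta))$. By Hoeffding's inequality and a union bound, with probability at least $1-\delta$ we have
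\[
|\tilde f_i(S)-\Infl_{G,C_i}(S)|\le\epsilon|C_i|/n\qquad\text{for all $i$ and all }|S|\le k .
\]
Assume that this holds.

For (a), seeding one node in each group shows that the maximin optimum is at least $1/n$. So the error in each $\tilde f_i/|C_i|$ is at most $\epsilon$ times the optimum. Apply Corollary~\ref{cor:ratio}(a) to these functions, searching over a common target as in Section~2. The resulting ratio is $\rho_m-O(\epsilon)$.

For (b), give the groups the targets $(1-\epsilon)W_i$. Since $W_i\ge1$, every seed set that obeys the diversity constraints meets these targets for the sampled functions. For total influence, try each target $(1-\epsilon)(1+\epsilon)^j\le n$ with $j\ge0$, and apply Corollary~\ref{cor:ratio}(a) with $m+1$ objectives. Among the outputs that reach a $\rho_{m+1}$ fraction of every group target, return the one with the largest sampled total. One of the runs has feasible targets and a total target of at least $1-O(\epsilon)$ times the constrained optimum. This gives the claim with $O(\epsilon)$ in place of $\epsilon$. Rescaling $\epsilon$ completes both parts.
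\end{proof}

\end{document}
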